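\documentclass[leqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\glob}{gl.dim}
\DeclareMathOperator{\dom}{dom.dim}
\DeclareMathOperator{\inj}{i.d.}
\DeclareMathOperator{\proj}{p.d.}
\DeclareMathOperator{\gfd}{\mbox{$\nabla$}.f.d.}
\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathcal{Z}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\begin{document}
\parskip5pt
\parindent0pt

\title{On the global and self-injective dimensions of algebras with duality}
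\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The global dimension of a quasi-hereditary algebra with a simple preserving duality is known to be twice its $\nabla$-filtration dimension. We determine what remains of this without quasi-heredity. We first prove doubling formulae for the self-injective and dominant dimensions of a class of algebras which contains all cellular algebras and all properly stratified algebras with duality. We then consider arbitrary algebras with a simple preserving duality, and show that their finite global dimensions are precisely the non-negative integers other than $1$ and $3$. Such an algebra is quasi-hereditary if its global dimension is at most three, and a Koszul one cannot have odd global dimension.
\end{abstract}
\maketitle

\section*{Introduction}

Many algebras arising in Lie theory have a duality $^\circ$ on their module category which fixes the simple modules. Erdmann and Parker \cite[Theorem 2.2.1]{EP} proved that a quasi-hereditary algebra $S$ with such a duality satisfies $\glob(S)=2\gfd(S)$, provided that the $\nabla$-filtration dimension of the simple modules increases strictly along the poset. Under this proviso they also showed that $\Ext^{2n}(Q^\circ,Q)\ne0$ whenever $\gfd(Q)=\gfd(S)=n$.

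Mazorchuk and Ovsienko \cite[Theorem 1, Corollaries 1 and 6]{MO} removed the proviso. More generally, they proved that a properly stratified algebra with duality has finitistic dimension $2\proj(T)$ if its characteristic tilting module $T$ is also cotilting. By Cruz and Marczinzik \cite{CM} this condition says that the algebra is Gorenstein. The proof rests on a self-dual tilting module, see \cite[Theorem 1]{Maz}. Frisk and Mazorchuk \cite{FM} treat the finitistic dimension of some non-Gorenstein properly stratified algebras, which we do not consider. For the dominant dimension of quasi-hereditary algebras there is a parallel doubling formula, due to Fang and Koenig \cite{FK} and, in general, to Cruz and Erdmann \cite{CE}.

In this paper we ask how much of this depends on the stratification. We first show that neither a stratification nor a tilting module is needed. It is enough that $S$ has a chain of ideals whose sections are, roughly, tensor squares of modules $\Delta_t$. Theorem \ref{thm:main} then gives
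$$\inj(S)=2\sup\{\,i\mid \Ext^i(\Delta_t,S)\ne0\text{ for some }t\,\},\qquad \dom(S)=2\min_t\dom(\Delta_t),$$
with no finiteness assumption. This contains the theorems of Erdmann--Parker and Mazorchuk--Ovsienko, and it applies to every cellular algebra, with the cell modules as the $\Delta_t$. The method also gives a formula for the global dimension of a quasi-hereditary algebra in which the duality is replaced by a numerical condition (Corollary \ref{cor:noduality}).

One would like to go further and use the duality alone. Fang, Hu and Koenig \cite{FHK} showed that the global dimension is a derived invariant among split algebras with a simple preserving anti-automorphism. It is natural to hope that it is also always even. We settle this question: over any field, \emph{the finite global dimensions of algebras with a simple preserving duality are exactly}
$$0,\ 2,\ 4,\ 5,\ 6,\ 7,\ \ldots$$
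(Theorem \ref{thm:range}). The value $3$ is excluded because an algebra with duality of global dimension at most three is quasi-hereditary (Theorem \ref{thm:three}). Without a duality, Dlab and Ringel \cite[Theorem 2]{DR} proved the corresponding statement for global dimension two. We also prove evenness for Koszul algebras with duality. Finally, we observe that the non-vanishing of $\Ext$ in the intermediate even degrees, suggested in \cite[section 2.3]{EP}, can fail in all of these degrees at once.

\section{Preliminaries}
\setcounter{subsection}{1}

Throughout, $S$ is a non-zero finite-dimensional algebra over an arbitrary field $k$. Modules are finite-dimensional right modules unless we say otherwise, and $D=\Hom_k(-,k)$. Paths in a quiver are composed from left to right. We write $\inj$ and $\proj$ for injective and projective dimension. The dominant dimension $\dom(N)$ is the number of initial projective terms in the minimal injective resolution of $N$. We put
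$$\eps(M,N)=\sup\{\,i\mid\Ext_S^i(M,N)\ne0\,\},$$
where $\sup\emptyset=-\infty$. Recall that $\inj(N)=\eps(DS,N)$ if $\inj(N)$ is finite, that $\proj(M)=\eps(M,S)$ if $\proj(M)$ is finite, and that $\glob(S)=\inj(S)$ if $\glob(S)$ is finite.

\begin{defn}
A \emph{duality} for $S$ is a $k$-linear contravariant self-equivalence $^\circ$ of the category of $S$-modules such that $L^\circ\cong L$ for every simple module $L$. We do not require it to be an involution. We write $M^*$ for the left module $D(M^\circ)$.
\end{defn}

The functor $M\mapsto M^*$ is an equivalence from right to left modules. It takes a simple module $L$ to $DL$, hence $eS$ to $Se$ for an idempotent $e$, and so $S^*\cong S$. The standard isomorphism $D\Ext^i(M,N)\cong\Tor_i(M,DN)$ gives
$$D\Ext_S^i(M,N^\circ)\cong\Tor^S_i(M,N^*).$$
A simple quotient of $M$ embeds in $M^\circ$, so that
$$\Hom_S(M,M^\circ)\ne0\quad\text{and}\quad M\otimes_SM^*\ne0\qquad\text{whenever }M\ne0.\leqno{(1)}$$
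An anti-automorphism $\sigma$ of a basic algebra which fixes a complete set of primitive orthogonal idempotents defines a duality. In this case $M^*$ is the space $M$ with the action $a\cdot m=m\sigma(a)$.

The following notion is a variant of the cell chains of Graham and Lehrer \cite{GL} and of the standardly based algebras of Du and Rui \cite{DuR}.

\begin{defn}
A \emph{standard chain} for $S$ is a chain of ideals $0=J_0\subset J_1\subset\cdots\subset J_m=S$, together with isomorphisms of $S$-$S$-bimodules
$$J_t/J_{t-1}\cong C_t\otimes_{K_t}\Delta_t\qquad(1\le t\le m).$$
Here $K_t$ is a finite-dimensional division algebra over $k$, $C_t$ is a non-zero $S$-$K_t$-bimodule and $\Delta_t$ is a non-zero $K_t$-$S$-bimodule. We put $\nabla_t=DC_t$. The chain is \emph{self-dual} if $S$ has a duality such that $\add(\Delta_t^\circ)=\add(\nabla_t)$ for all $t$. Equivalently, $\add(\Delta_t^*)=\add(C_t)$ for all $t$.

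The \emph{$\nabla$-filtration dimension} of a module $N$ is $\gfd(N)=\max_t\eps(\Delta_t,N)$, and $\gfd(S)$ is that of the right regular module.
\end{defn}

\begin{example}\label{eg:chains}
(i) A cellular algebra has a self-dual standard chain. Refine the order on the cells to a total order and take the corresponding cell ideals. Then $K_t=k$ and the $\Delta_t$ are the cell modules. The anti-involution fixes the simple modules, and it turns the right cell module $\Delta_t$ into the left cell module $C_t$ \cite[sections 2 and 3]{GL}.

(ii) A properly stratified algebra \cite{Dlab} has a standard chain, which is self-dual if the algebra has a duality. It is enough to refine the first stratifying ideal $SeS$, and then to repeat this in $S/SeS$. The algebra $B=eSe$ is local, $Se$ and $eS$ are free over $B$, and $SeS\cong Se\otimes_BeS$. Let $\mathfrak r=\rad B$ and $K=B/\mathfrak r$. The ideals $Se\otimes_B\mathfrak r^j\otimes_BeS$ filter $SeS$ with sections
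$$(Se\otimes_B\mathfrak r^j/\mathfrak r^{j+1})\otimes_K(K\otimes_BeS).$$
The second factor is the proper standard module. The $k$-dual of the first is a direct sum of copies of the proper costandard module, and a duality interchanges these two modules.

(iii) For a quasi-hereditary algebra we have $\mathfrak r=0$ in (ii). So the $\Delta_t$ and $\nabla_t$ are the usual standard and costandard modules $\Delta(\lambda)$ and $\nabla(\lambda)$. Moreover $\gfd(S)=\max_\lambda\proj(\Delta(\lambda))$, and our definitions agree with those of \cite{EP}.
\end{example}

\begin{lem}\label{lem:finite}
Let $S$ have a standard chain and let $N\ne0$. Then $\gfd(N)\ge0$, and $\gfd(N)$ is finite if and only if $\inj(N)$ is finite.
\end{lem}
\begin{proof}
Take the least $t$ with $NJ_t\ne0$. Multiplying by a suitable element of $N$ gives a non-zero homomorphism $J_t/J_{t-1}\to N$. Its source is a direct sum of copies of $\Delta_t$, so $\gfd(N)\ge0$. Clearly $\gfd(N)\le\inj(N)$.

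Suppose that $\gfd(N)$ is finite. We show by downward induction on $t$ that $\eps(X,N)<\infty$ whenever $XJ_{t-1}=0$. This is trivial for $t=m+1$. Let $t\le m$ and $J=J_t/J_{t-1}$, and let $\mu\colon X\otimes_SJ\to X$ be the multiplication map. Its source is $(X\otimes_SC_t)\otimes_{K_t}\Delta_t$, a direct sum of copies of $\Delta_t$. Its cokernel is annihilated by $J_t$. So is its kernel, because $zj=\mu(z)\otimes j$ for $z\in X\otimes_SJ$ and $j\in J$. The inductive hypothesis and the long exact sequences give $\eps(X,N)<\infty$. The case $t=1$ covers all simple modules, so $\inj(N)$ is finite.
\end{proof}

We will use the next lemma for complexes which need not be bounded.

\begin{lem}\label{lem:parity}
Let $0=X_0\subset\cdots\subset X_m=X$ be a filtered chain complex. Put $h_t=\sup\{i\mid H_i(X_t/X_{t-1})\ne0\}$, and suppose that $h=\max_th_t$ is an integer. Then $H_i(X)=0$ for $i>h$. If no $h_t$ equals $h-1$, then $H_h(X)\ne0$.
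\end{lem}
\begin{proof}
The vanishing follows from the long exact sequences. Now let $t$ be least with $h_t=h$. Then $h_s\le h-2$ for $s<t$, so $H_h(X_{t-1})=H_{h-1}(X_{t-1})=0$. Hence $H_h(X_t)\cong H_h(X_t/X_{t-1})\ne0$. This group embeds in $H_h(X)$, since $H_{h+1}(X/X_t)=0$.
\end{proof}

\section{The injective and dominant dimensions of $S$ with a standard chain}

\subsection{The case without duality}
For quasi-hereditary algebras, the inequality in the next result refines Parker's bound \cite[Lemma 2.2]{Par}. We are mainly interested in the case of equality.

\begin{propn}\label{propn:top}
Let $S$ have a standard chain, and suppose that $\proj(M)$ and $\inj(N)$ are finite. Put
$$h_t=\eps(M,\nabla_t)+\eps(\Delta_t,N),\qquad h=\max_th_t.$$
Then $\eps(M,N)\le h$, and equality holds if no $h_t$ equals $h-1$.
\end{propn}
\begin{proof}
Take projective resolutions $P\to M$ and $P'\to DN$. The complex $X=P\otimes_SP'$ has homology $H_i(X)\cong D\Ext^i(M,N)$. As $P$ and $P'$ consist of flat modules, $X$ is filtered by the subcomplexes $X_t=P\otimes_SJ_t\otimes_SP'$, and
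$$X_t/X_{t-1}\cong(P\otimes_SC_t)\otimes_{K_t}(\Delta_t\otimes_SP').$$
The K\"unneth formula over the division algebra $K_t$ gives
$$H_n(X_t/X_{t-1})\cong\bigoplus_{i+j=n}D\Ext^i(M,\nabla_t)\otimes_{K_t}D\Ext^j(\Delta_t,N).$$
A tensor product of non-zero $K_t$-spaces is non-zero, so the highest degree in which this homology occurs is $h_t$. If $h=-\infty$ then $X$ is exact. Otherwise Lemma \ref{lem:parity} applies.
\end{proof}

\begin{cor}\label{cor:noduality}
Let $S$ be any quasi-hereditary algebra and put $h_\lambda=\proj(\Delta(\lambda))+\inj(\nabla(\lambda))$. If the numbers $h_\lambda$ are all even, or more generally if none of them equals $(\max_\lambda h_\lambda)-1$, then
$$\glob(S)=\max_\lambda h_\lambda.$$
In particular $\glob(S)=2\gfd(S)$ as soon as $\proj(\Delta(\lambda))=\inj(\nabla(\lambda))$ for all $\lambda$.
\end{cor}
\begin{proof}
Take $M=DS$ and $N=S$ in Proposition \ref{propn:top}.
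\end{proof}

Some condition is needed here. For the path algebra of $1\to2\to3$ with the order $2<1<3$, the numbers $h_\lambda$ are $0$, $1$ and $2$, while the global dimension is $1$.

\subsection{}
We now bring in the duality.

\begin{thm}\label{thm:main}
Let $S$ have a self-dual standard chain.
\begin{enumerate}
\item[(i)] Let $N\ne0$ and suppose that $d=\gfd(N)$ is finite. Then $\Ext_S^{2d}(N^\circ,N)\ne0$, and $\Ext_S^i(N^\circ,N)=0$ for $i>2d$.
\item[(ii)] $\inj(S)=2\gfd(S)$.
\item[(iii)] $\dom(S)=2\min_t\dom(\Delta_t)$.
\end{enumerate}
In {\rm(ii)} and {\rm(iii)} the two sides are allowed to be infinite.
\end{thm}
\begin{proof}
(i) By Lemma \ref{lem:finite}, $\proj(N^\circ)=\inj(N)$ is finite. We have
$$\eps(N^\circ,\nabla_t)=\eps(N^\circ,\Delta_t^\circ)=\eps(\Delta_t,N).$$
So in Proposition \ref{propn:top}, with $M=N^\circ$, each $h_t$ is even or $-\infty$, and $h=2d$.

(ii) By Lemma \ref{lem:finite}, both sides are infinite or both are finite. In the second case $\inj(S)=\eps(S^\circ,S)$, as $S^\circ\cong DS$, and we apply (i).

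(iii) Let $E$ be the direct sum of the simple modules whose injective hulls are not projective. For every module $N$ we have
$$\dom(N)=\inf\{\,i\mid\Ext^i(E,N)\ne0\,\}.$$
Take a minimal projective resolution $P\to E$, so that $P^*\to E^*$ is a projective resolution of left modules. Consider the cochain complex
$$Y=\Hom_S(P^*,S)\otimes_S\Hom_S(P,S).$$
We compute $y=\inf\{i\mid H^i(Y)\ne0\}$ in two ways.

First filter $Y$ by inserting $J_t$ between the two factors. The sections are the complexes $\Hom_S(P^*,C_t)\otimes_{K_t}\Hom_S(P,\Delta_t)$. Their cohomology is
$$\bigoplus_{i,j}\Ext^i(E^*,C_t)\otimes_{K_t}\Ext^j(E,\Delta_t).$$
Since $\add(C_t)=\add(\Delta_t^*)$, the group $\Ext^i(E^*,C_t)$ vanishes exactly when $\Ext^i(E,\Delta_t)$ does. So the cohomology of the $t$-th section begins in degree $2\dom(\Delta_t)$. Lemma \ref{lem:parity}, with the signs of the degrees reversed, gives $y=2\min_t\dom(\Delta_t)$. (If this is infinite then all the sections are exact, and so is $Y$.)

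Secondly $Y\cong\Hom_S(P^*,\Hom_S(P,S))$, so there is a first quadrant spectral sequence
$$\Ext^i(E^*,\Ext^j(E,S))\Rightarrow H^{i+j}(Y).$$
Put $g=\dom(S)$. Then $y\ge g$. If $g$ is finite, then $H^g(Y)\cong\Hom_S(E^*,U)$, where $U$ is the non-zero left module $\Ext^g(E,S)$.

Let $e$ be a primitive idempotent such that the top of $eS$ is not a summand of $E$. The injective hull of this top is projective, so by duality $eS$ is injective. The socle of $eS$ therefore has a projective injective hull, and is not a summand of $E$. Hence $eU=\Ext^g(E,eS)=0$. It follows that every composition factor of $U$ is a summand of $E^*$. Thus $H^g(Y)\ne0$ and $y=g$.
\end{proof}

\begin{cor}
The self-injective dimension and the dominant dimension of a cellular algebra are each even or infinite. They are given by Theorem \ref{thm:main}, with the cell modules as the $\Delta_t$. The same holds for properly stratified algebras with duality and their proper standard modules.
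\end{cor}

For quasi-hereditary $S$, parts (i) and (ii) of the theorem give \cite[Theorem 2.2.1]{EP} with no condition on the poset.

They also give \cite[Theorem 1]{MO}. In the situation there, $T$ has finite injective dimension and a proper standard filtration, and $\Ext^i(\Delta_t,T)=0$ for $i>0$. The module $S$ has a coresolution of length $\proj(T)$ by modules in $\add(T)$. Hence $\inj(S)$ is finite and $\gfd(S)\le\proj(T)$. Equality holds because $\eps(T,S)=\proj(T)$. Finally, the finitistic dimension equals $\inj(S)$: a module $M$ of finite projective dimension has $\proj(M)=\eps(M,S)\le\inj(S)$, and $M=S^\circ$ attains this bound.

\subsection{}
It is suggested in \cite[section 2.3]{EP} that, for a quasi-hereditary algebra with duality, $\Ext^{2i}(N^\circ,N)\ne0$ for all $i\le\gfd(N)$. In fact the degrees $0$ and $2\gfd(N)$, given by (1) and Theorem \ref{thm:main}, are the only even degrees which are forced. The algebra below is well known, and the vanishing can also be read off from its dominant dimension using \cite{FK}.

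\begin{example}\label{eg:zigzag}
Let $n\ge1$. The algebra $Z_n$ has vertices $0,\ldots,n$, arrows $\alpha_i\colon i\to i+1$ and $\beta_i\colon i+1\to i$ for $0\le i<n$, and relations
$$\alpha_i\alpha_{i+1}=0=\beta_{i+1}\beta_i,\quad\beta_i\alpha_i=\alpha_{i+1}\beta_{i+1}\quad(0\le i\le n-2),\qquad\beta_{n-1}\alpha_{n-1}=0.$$
It is quasi-hereditary for the natural order, and interchanging $\alpha_i$ and $\beta_i$ gives a duality. We have $\Delta(0)=L(0)=\nabla(0)$. The module $\Delta(n)=P(n)$ has composition factors $L(n)$ and $L(n-1)$. For $i<n$ there are exact sequences
$$0\to\Delta(i+1)\to P(i)\to\Delta(i)\to0,\qquad0\to\nabla(i)\to P(i)\to\nabla(i+1)\to0.$$
Thus $\proj(\Delta(i))=n-i$ and $\gfd(\Delta(n))=n$, and $\glob(Z_n)=2n$ by Theorem \ref{thm:main}.

The minimal projective resolution of $\nabla(n)$ has terms
$$P(n-1),\ldots,P(1),P(0),P(0),P(1),\ldots,P(n)$$
in degrees $0,\ldots,2n$. Those in degrees $1,\ldots,2n-2$ have no non-zero map to $\Delta(n)$. So for $N=\Delta(n)$ we get $\Ext^i(N^\circ,N)=0$ for $1\le i\le2n-2$.
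\end{example}

\section{The global dimension of an arbitrary algebra with duality}

In this section $S$ has a duality, but no chain of ideals is given. We prove that the global dimension is even in two further situations.

\subsection{The case of global dimension at most three}
Suppose that $\glob(S)\le3$. Let $\ZZ$ be the class of modules $Z$ which have an embedding $Z\subset P$ in a projective module, such that $P/Z$ has a filtration whose sections embed in projective modules. Every projective module belongs to $\ZZ$.

\begin{lem}\label{lem:Z}
Let $Z\subset P$ be such an embedding and let $Z'\in\ZZ$. Then
\begin{enumerate}
\item[(i)] $\proj(Z)\le1$;
\item[(ii)] the map $Z\otimes_SZ'^*\to P\otimes_SZ'^*$ is injective;
\item[(iii)] the kernel $N$ of any homomorphism from $Z$ to a projective module lies in $\ZZ$, by means of the embedding $N\subset P$.
\end{enumerate}
\end{lem}
\begin{proof}
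Let $X$ be a submodule of a projective module $P'$. Then $\proj(X)\le2$. Hence $\proj(P/Z)\le2$, which gives (i). In particular $\proj(Z'^*)\le1$, so
$$\Tor_1(X,Z'^*)\cong\Tor_2(P'/X,Z'^*)=0.$$
Hence $\Tor_1(P/Z,Z'^*)=0$, which gives (ii). For (iii), the module $P/N$ has the submodule $Z/N$, which embeds in a projective module, and the quotient is $P/Z$.
\end{proof}

As in \cite{DR}, we will find a heredity ideal by making a minimal choice. The difficulty here is to show that the chosen module is projective.

\begin{thm}\label{thm:three}
An algebra $S$ with duality and with $\glob(S)\le3$ is quasi-hereditary. Its global dimension is $0$ or $2$.
\end{thm}
\begin{proof}
Choose a non-zero $Z\in\ZZ$ of least dimension. By Lemma \ref{lem:Z}(iii), every non-zero homomorphism $Z\to S$ is injective. Since $S^*\cong S$, so is every non-zero homomorphism of left modules $Z^*\to S$.

We first show that $Z$ is projective. By (1) there is a non-zero element $w=\sum_iz_i\otimes y_i$ of $Z\otimes_SZ^*$. Lemma \ref{lem:Z}(ii) shows that there is a homomorphism $u\colon Z\to S$ such that $\sum_iu(z_i)y_i\ne0$ in $Z^*$. If $v\colon Z^*\to S$ is non-zero then it is injective, and so
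$$u\Big(\sum_iz_iv(y_i)\Big)=\sum_iu(z_i)v(y_i)=v\Big(\sum_iu(z_i)y_i\Big)\ne0.$$
Therefore the linear map $\Hom_S(Z^*,S)\to Z$ which takes $v$ to $\sum_iz_iv(y_i)$ is injective. Hence
$$\dim\Hom_S(Z,S)=\dim\Hom_S(Z^*,S)\le\dim Z.\leqno{(2)}$$
The Euler form $\chi(X,Y)=\sum_i(-1)^i\dim\Ext^i(X,Y)$ depends only on the composition factors of $X$ and $Y$. Thus $\chi(X,Y)=\chi(Y^\circ,X^\circ)=\chi(Y,X)$. As $\proj(Z)\le1$, this gives
$$\dim\Hom_S(Z,S)-\dim\Ext^1(Z,S)=\chi(Z,S)=\chi(S,Z)=\dim Z.$$
Comparing with (2) we get $\Ext^1(Z,S)=0$, and so $Z$ is projective.

A non-zero endomorphism of $Z$ has a non-zero composite with some map $Z\to S$, and is therefore injective. Thus $Z\cong eS$ for an idempotent $e$ such that $K=eSe$ is a division algebra.

We next show that $SeS$ is a heredity ideal. The module $P=Se\otimes_KeS$ is a direct sum of copies of $eS$. Let $N$ be the kernel of the multiplication map $P\to S$. Then $N\in\ZZ$ by means of $N\subset P$. The multiplication map restricts to an isomorphism $Pe\to Se$, so $Ne=0$. That is, the top of $eS$ is not a composition factor of $N$. Hence $eN^*=0$ and $P\otimes_SN^*=0$. Lemma \ref{lem:Z}(ii) now gives $N\otimes_SN^*=0$, and $N=0$ by (1). So $SeS\cong P$ is projective, as required.

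The $S/SeS$-modules are those which do not have the top of $eS$ as a composition factor, so the duality restricts to them. Since $SeS$ is a heredity ideal, their $\Ext$ groups over $S/SeS$ and over $S$ agree \cite[Appendix]{DR}. Thus $S/SeS$ is zero or again satisfies the hypotheses. By induction on the number of simple modules, $S$ is quasi-hereditary. Its global dimension is then even by Theorem \ref{thm:main}.
\end{proof}

\subsection{Koszul algebras}
Let $S=\bigoplus_{j\ge0}S_j$ be graded, with $S_0=\bigoplus_\lambda ke_\lambda$ a product of copies of $k$. Recall that $S$ is \emph{Koszul} if the $i$-th term of the minimal graded projective resolution of each simple module $L(\lambda)$ is generated in degree $i$.

\begin{thm}\label{thm:koszul}
Let $S$ be Koszul, of finite global dimension and with duality. Then each $\eps(L(\lambda),L(\lambda))$ is an even number $2d_\lambda$, and
$$\eps(L(\lambda),L(\mu))\le d_\lambda+d_\mu.$$
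In particular $\glob(S)=2\max_\lambda d_\lambda$.
\end{thm}
\begin{proof}
Define matrices of polynomials by
$$F(x)_{\lambda\mu}=\sum_i\dim\Ext^i(L(\lambda),L(\mu))\,x^i,\qquad H(x)_{\lambda\mu}=\sum_j\dim(e_\lambda S_je_\mu)\,x^j.$$
Taking graded Euler characteristics of the resolutions gives $F(-x)H(x)=I$, as in \cite[section 2.11]{BGS}. So $F(x)$ is invertible for every real $x$. It is symmetric by duality, and $F(0)=I$. Its eigenvalues vary continuously and never vanish, so $F(x)$ is positive definite for all real $x$.

In particular $F(x)_{\lambda\lambda}>0$ for all real $x$, and this polynomial has even degree $2d_\lambda$. Also $F(x)_{\lambda\mu}^2\le F(x)_{\lambda\lambda}F(x)_{\mu\mu}$. Letting $x$ tend to infinity, we see that $F(x)_{\lambda\mu}$ has degree at most $d_\lambda+d_\mu$.
\end{proof}

\section{Algebras with duality of odd dimension}

We now show that the duality by itself does not force evenness.

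\subsection{Examples}
We begin with the self-injective and dominant dimensions.

\begin{example}
This example shows that the chain cannot be omitted from parts (ii) and (iii) of Theorem \ref{thm:main}.

Let $S$ have arrows $a\colon1\to2$ and $b\colon2\to1$ and a loop $x$ at $2$, with relations $ab=ba=x^2=0$. Fixing $x$ and interchanging $a$ and $b$ gives a duality. The module $P(1)$ has basis $e_1,a,ax,axb$ and is injective. The module $P(2)$ has basis $e_2,x,b,xb$, and its socle is $L(1)^2$.

The map $P(2)\to P(1)^2$ given by $e_2\mapsto(a,ax)$ is an injective hull. Its cokernel has dimension $4$ and socle $L(2)$, so it is the injective hull of $L(2)$. This module is not projective, and hence $\inj(S)=\dom(S)=1$.
\end{example}

\begin{example}\label{eg:green}
This example shows that Theorem \ref{thm:three} does not extend to global dimension four. It also gives a module $W$ over a Koszul algebra with duality for which $\eps(W,W^\circ)$ is odd.

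The algebra $G$ is one of Green's algebras with two simple modules \cite{Gr}. It has arrows $a_1,a_3\colon1\to2$ and $a_2,a_4\colon2\to1$, and relations $a_ia_j=0$ for $i>j$. These relations are quadratic monomials, so $G$ is Koszul. The assignment $\sigma(a_i)=a_{5-i}$ defines an anti-involution fixing the vertices. The indecomposable projective modules have bases
\begin{align*}
P(1)&:\ e_1,\ a_1,\ a_3,\ a_1a_2,\ a_1a_4,\ a_3a_4,\ a_1a_2a_3,\ a_1a_2a_3a_4,\\
P(2)&:\ e_2,\ a_2,\ a_4,\ a_2a_3,\ a_2a_3a_4.
\end{align*}
The syzygy of $a_jG$ is the direct sum of the $a_iG$ with $i<j$ and $j-i$ odd. Hence $\proj(a_jG)=j-1$. As $\rad G=\bigoplus_ja_jG$, we get $\glob(G)=4$. Neither $e_1Ge_1$ nor $e_2Ge_2$ is a division algebra, so $G$ is not quasi-hereditary.

Let $U=P(1)/(a_1-a_3)G$ and $V=P(2)/(a_2-a_4)G$, with generators $u$ and $v$. From the bases above we obtain projective resolutions
$$0\to P(2)\xrightarrow{a_1-a_3}P(1)\to U\to0,\qquad0\to P(2)\xrightarrow{a_1}P(1)\xrightarrow{a_2-a_4}P(2)\to V\to0,$$
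in which the maps are left multiplications. The module $U$ has basis $u$, $ua_1=ua_3$, $ua_1a_4$, and $V$ has basis $v$, $va_2=va_4$.

For any module $X$ we have $P(i)\otimes_GX^*=Xe_i$, and left multiplication by $a$ becomes right multiplication by $\sigma(a)$. Therefore
$$\Tor_1(U,X^*)=\ker(Xe_2\xrightarrow{a_4-a_2}Xe_1),\qquad\Tor_2(V,X^*)=\ker(Xe_2\xrightarrow{a_4}Xe_1).$$
The space $Ue_2$ is spanned by $ua_1$, and $Ve_2$ is spanned by $v$. Neither element is annihilated by $a_4$, so $\Tor_2(V,U^*)=\Tor_2(V,V^*)=0$. On the other hand $v(a_4-a_2)=0$, so $\Tor_1(U,V^*)\ne0$. Thus the module $W=U\oplus V$ satisfies
$$\proj(W)=2,\qquad\eps(W,W^\circ)=1.\leqno{(3)}$$
\end{example}

\subsection{The possible global dimensions}
We turn the odd degree in (3) into an odd global dimension by adjoining heredity ideals. The construction is a special case of that of Dlab and Ringel \cite{DR2}.

Let $A$ be given by a quiver with relations, and let $\sigma$ be an anti-involution of $A$ fixing the vertices. For a non-zero $A$-module $W$ define
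$$A[W]=\begin{pmatrix}A\oplus(W^*\otimes_kW)&W^*\\W&k\end{pmatrix}.$$
Here $A$ acts in the natural way, and the product of $x\in W^*$ and $y\in W$ is $x\otimes y$. All other products between elements of $W$, $W^*$ and $W^*\otimes_kW$ are zero.

These three spaces span a nilpotent ideal. So $A[W]$ has one new vertex, with idempotent $e$ and simple module $L$. The anti-involution extends to $A[W]$ by fixing $e$, interchanging $W$ and $W^*$, and interchanging the two factors of $W^*\otimes_kW$.

\begin{lem}\label{lem:extend}
Suppose that $\glob(A)$ is finite, and let $S=A[W]$. Then
\begin{align*}
\eps(L,L)&=\eps(W,W^\circ)+2,\\
\proj(L)&=\max\{\proj_A(W)+1,\ \eps(L,L)\},\\
\glob(S)&=\max\{\glob(A),\ \proj(L)\}.
\end{align*}
\end{lem}
\begin{proof}
We have $eSe=k$ and $SeS\cong Se\otimes_keS$. So $SeS$ is a heredity ideal, with quotient $A$, and the $\Ext$ groups between $A$-modules are the same over $A$ and over $S$. The radical of $eS$ is the $A$-module $W$. This gives exact sequences
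$$0\to W\to eS\to L\to0,\qquad0\to L\to(eS)^\circ\to W^\circ\to0.$$
For an $A$-module $Y$ we have $\Hom_S(eS,Y)=0=\Hom_S(Y,(eS)^\circ)$. As $eS$ is projective and $(eS)^\circ$ is injective, it follows that
\begin{align*}
\Ext_S^i(L,Y)&\cong\Ext_A^{i-1}(W,Y)&&(i\ge1),\\
\Ext_S^i(L,L)&\cong\Ext_S^{i-1}(W,L)\cong\Ext_A^{i-2}(W,W^\circ)&&(i\ge2).
\end{align*}
Together with (1), these give the first two formulae. For a simple $A$-module $Y$ the duality gives $\eps(Y,L)=\eps(L,Y)\le\proj(L)$, and the third formula follows.
\end{proof}

\begin{thm}\label{thm:range}
Let $k$ be any field and let $g\ge0$ be an integer. There is a finite-dimensional $k$-algebra with duality of global dimension $g$ if and only if $g\ne1$ and $g\ne3$.
\end{thm}
\begin{proof}
The values $1$ and $3$ are excluded by Theorem \ref{thm:three}. The even values are attained by $k$ and by the algebras $Z_n$ of Example \ref{eg:zigzag}.

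For the odd values take $G$ and $W$ as in Example \ref{eg:green}, and put $S_1=G[W]$. Writing $L_r$ for the new simple module of $S_r$, define $S_{r+1}=S_r[L_r]$ for $r\ge1$. By (3) and Lemma \ref{lem:extend},
$$\eps(L_1,L_1)=\proj(L_1)=3,\qquad\glob(S_1)=4.$$
Since $L_r^\circ\cong L_r$, the same lemma gives by induction
$$\eps(L_r,L_r)=\proj(L_r)=2r+1,\qquad\glob(S_r)=\max\{4,\,2r+1\}.$$
Thus $\glob(S_r)=2r+1$ for all $r\ge2$.
\end{proof}

The first odd example, $S_2$, has four simple modules, dimension $53$ and global dimension $5$. Its duality comes from an anti-involution, and factoring out two heredity ideals leaves the Koszul algebra $G$. So evenness holds for quasi-hereditary algebras with duality and for Koszul algebras with duality, but it fails for algebras with duality obtained from a Koszul algebra by adjoining heredity ideals.

\end{document}
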